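\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\tikzset{ov/.style={preaction={draw=white,line width=3.5pt}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{figure}{section}

\begin{document}

\title[Unknotting numbers of diagrams]{A short proof that unknotting numbers of diagrams of a nontrivial knot are unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taniyama proved that every nontrivial knot or link has diagrams with arbitrarily large unlinking number. We give a short proof, based on the observation that a trivial link stays trivial when a locally knotted band in it is cut. A variation of the argument shows that every integer not less than the unlinking number of the link is attained by a diagram, which answers a question of Taniyama.
\end{abstract}

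\maketitle

\section{Introduction}

All links and surfaces below are piecewise linear and lie in ${\mathbb S}^3$. A link is \emph{trivial} if its components bound disjoint disks. A set of crossings of a diagram $D$ is an \emph{unlinking set} if changing these crossings turns $D$ into a diagram of a trivial link. The least size of an unlinking set is the \emph{unlinking number} $u(D)$, also called the \emph{unknotting number} when $D$ is a knot diagram. For a link $L$, the least value of $u(D)$ over its diagrams is denoted by $u(L)$. We are concerned with the other values. The first general result is due to Nakanishi.

\begin{theorem}[{\cite{Nakanishi}; see \cite[Theorem 1.1]{Taniyama}}]
Every nontrivial knot has a diagram whose unknotting number is at least two.
\end{theorem}

Taniyama extended it as follows.

\begin{theorem}[{\cite[Theorem 1.2]{Taniyama}}]\label{main}
For every nontrivial link $L$ and every natural number $n$, some diagram $D$ of $L$ satisfies $u(D)\geq n$.
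\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. The theorem follows by repeated use of the next statement, which we prove in the same exact form as Taniyama.

\begin{proposition}[{\cite[Proposition 1.3]{Taniyama}}]\label{two}
If $D$ is a diagram of a nontrivial link $L$, then $u(D')=u(D)+2$ for some diagram $D'$ of $L$.
\end{proposition}

Our diagram $D'$ is modelled on that of \cite{Taniyama}, whose prototype is credited there to Nakanishi. We also take from \cite{Taniyama} the idea of using so many doubled trefoils that one must survive, the knotted torus around the survivor, and the use of linking numbers in an infinite cyclic cover. The last is a classical tool; see for example \cite{KY}.

What differs is the proof of the lower bound. In \cite{Taniyama} one determines which of the $32$ subsets of five special crossings can occur in a minimal unlinking set. This takes four cases, with subcases according to how the strands are connected. It relies on a lemma about splitting links with local knots, and on a lemma about tangles that uses the classification of rational links. Here we cut the knotted bands instead (Lemma \ref{cut}). The original link, with some crossings changed, then appears as a sublink of a trivial link, whatever has happened at the other crossings. Neither of those two lemmas is needed, and knots and links are treated together. Apart from an ordinary linking number, only one local configuration has to be examined (Lemma \ref{ring}).

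The method gives more. Taniyama asked whether every integer $n\geq u(L)$ is attained \cite[Question 2.4]{Taniyama}, and showed that this holds if $L$ has an alternating diagram with unlinking number one \cite[Proposition 2.5]{Taniyama}. To our knowledge the general case is new.

\begin{theorem}\label{one}
If $D$ is a diagram of a nontrivial link $L$, then $u(D'')=u(D)+1$ for some diagram $D''$ of $L$. Hence the unlinking numbers of the diagrams of $L$ are exactly the integers $n\geq u(L)$.
\end{theorem}

Section 2 contains the whole proof of Proposition \ref{two}, and so of Theorem \ref{main}. Section 3 is needed only for Theorem \ref{one}.

\section{Proof of Proposition \ref{two}}

A \emph{compressing disk} for a torus $T$ is a disk that meets $T$ exactly in its boundary, this being an essential curve on $T$. We use three textbook facts \cite{Hempel, Rolfsen}.
\begin{enumerate}
\item[(a)] A torus disjoint from a trivial link $U$ has a compressing disk disjoint from $U$. This follows from the loop theorem, since the free group $\pi_1({\mathbb S}^3-U)$ does not contain ${\mathbb Z}^2$.
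\item[(b)] The exterior of a nontrivial knot contains no compressing disk for its boundary.
\item[(c)] If a connected sum of knots is trivial, then so is each summand.
\end{enumerate}

A \emph{block} in a diagram is a disk in which the diagram consists of two parallel copies of the three-crossing diagram of an arc tied in a trefoil. To \emph{cut} a block is to erase it and, on each of its two sides, to join the two loose ends by a short arc.

\begin{lemma}\label{cut}
Cutting a block in a diagram of a trivial link gives a diagram of a trivial link.
\end{lemma}

\begin{proof}
Let $U$ be the given link. The block corresponds to a ball $B$, in which two strands of $U$ run side by side through a knotted tube. Let $V$ be the union of this tube and the ball ${\mathbb S}^3-\operatorname{int}B$. Then $V$ is a solid torus with $U$ in its interior, and ${\mathbb S}^3-\operatorname{int}V$ is a trefoil exterior. A cross-section $F$ of the tube is a meridian disk of $V$ that meets $U$ transversally in two points. Join them by an arc $\alpha$ in $\operatorname{int}F$, and take a thin collar $F\times[-1,1]$. Up to isotopy, the cut link is obtained from $U$ by replacing $\partial\alpha\times[-1,1]$ with $\alpha\times\{-1,1\}$. We may use any $\alpha$, since all such arcs are isotopic in the disk $F$ with their ends fixed.

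By (a), $\partial V$ has a compressing disk that misses $U$, and by (b) this disk lies in $V$. Splitting $V$ along it, we see that $U$ lies inside a ball in $\operatorname{int}V$. The trivial link $U$ bounds a union $\Sigma$ of disjoint disks in this ball, because the complementary ball can be shrunk off any given spanning disks by an isotopy fixing $U$. Make $\Sigma$ transverse to $F$. As $\Sigma$ misses $\partial F$, the compact $1$-manifold $\Sigma\cap F$ has just the two boundary points $U\cap F$. So it has exactly one arc component, and we take this as $\alpha$. Removing the strip $\alpha\times(-1,1)$ from $\Sigma$ divides one disk into two, and leaves disjoint disks bounded by the cut link.
\end{proof}

Near a crossing $C$ choose coordinates in which the overstrand is $\{y=0,\ z=1\}$, the understrand is $\{x=0,\ z=-1\}$, and the projection forgets $z$. Let $\Delta$ be the unit disk in the plane $z=0$. It lies between the two strands and misses the link. We call $J=\partial\Delta$ the \emph{ring} at $C$. It adds four crossings to the diagram, as on the left of Figure \ref{fig}.

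\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[thick]
\draw (0,-1.4)--(0,1.4);
\draw[ov] (0,0) circle (1);
\draw[ov] (-1.5,0)--(1.5,0);
\node at (0.28,-0.28) {$C$};
\node at (-0.95,0.95) {$J$};
\begin{scope}[xshift=4.6cm]
\draw (0,-1.4)--(0,1.4);
\draw[ov] (50:1) arc (50:390:1);
\draw[ov] (-1.5,0)--(2,0);
\draw (50:1)--(3.6,0.766)--(3.6,0)--(4.1,0);
\draw (30:1)--(3.35,0.5)--(3.35,0)--(1.9,0);
\draw[fill=gray!30] (1.25,0.35) rectangle (1.75,0.92);
\draw[fill=gray!30] (1.95,0.35) rectangle (2.45,0.92);
\draw[fill=gray!30] (2.65,0.35) rectangle (3.15,0.92);
\node at (0.28,-0.28) {$C$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{A ring, and a ring joined to the overstrand by a band. Each shaded box is a block.}\label{fig}
\end{figure}

\begin{lemma}\label{ring}
Let $C$ be a crossing of any link diagram. Adding the ring at $C$ and then changing $C$ alone gives a diagram of a nontrivial link.
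\end{lemma}

\begin{proof}
Let $M$ be the original link, and let $\gamma$ be the vertical segment between its two strands at $C$. The new link is $M'\cup J$, where $M'$ comes from $M$ by a homotopy in ${\mathbb S}^3-J$ that pushes the overstrand along $\gamma$ through the understrand.

The universal cover of ${\mathbb S}^3-J$ is ${\mathbb R}^3$, and the lifts of $\operatorname{int}\Delta$ are parallel planes dividing it into slabs. Since $M$ misses $\Delta$, its preimage consists of copies $M_j$ $(j\in{\mathbb Z})$, one in each slab. Since $\gamma$ crosses $\Delta$ once, exactly one lift of $\gamma$ joins $M_0$ to $M_1$. Let $K_0\subset M_0$ and $K_1\subset M_1$ be the components that it joins. They are separated by a plane, and in the lifted homotopy they pass through each other exactly once. So two components of the preimage of $M'$ have linking number $\pm1$.

If $M'\cup J$ were trivial, the components of $M'$ would bound disjoint disks in ${\mathbb S}^3-J$. These would lift to disjoint disks, and all such linking numbers would vanish.
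\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
Put $l=u(D)$. Then $l\geq1$, because $L$ is nontrivial. Number the crossings $C_1,\dots,C_k$ of $D$ so that $S=\{C_1,\dots,C_l\}$ is an unlinking set. Let $D^\circ$ be $D$ with a small ring $J_i=\partial\Delta_i$ added at $C_i$ for each $i\geq l$. Join each $J_i$ to the overstrand at $C_i$ by a band $b_i$ whose projection lies outside the ring and crosses nothing. Then tie $l+2$ small trefoils in a row in $b_i$, so that its edges form $l+2$ blocks. Let $D'$ be the diagram of the resulting band sum, as on the right of Figure \ref{fig}. The disks $\Delta_i\cup b_i$ are disjoint, and each meets $L$ only in an arc of its boundary. Retracting them shows that $D'$ is a diagram of $L$.

In $D'$, change the crossings in $S$ and the two crossings of $J_l$ with the understrand at $C_l$. Near $C_l$ this puts the understrand above everything else. So the disks $\Delta_i\cup b_i$ can still be retracted, leaving $D$ with $S$ changed. Hence $u(D')\leq l+2$.

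Suppose that $D'$ has an unlinking set $X$ with $|X|\leq l+1$. Each band has a block containing no crossing of $X$. Change the crossings in $X$, and cut one such block in each band. By Lemma \ref{cut} the result is a trivial link. Each of the two stumps of a band is now a single arc that crosses only itself, that is, a local knot. By (c) these local knots are trivial, so we may erase them. Therefore
\begin{equation}\tag{$*$}
\text{the crossings of $D^\circ$ that lie in $X$ form an unlinking set of $D^\circ$.}
\end{equation}

Sublinks of a trivial link are trivial. Deleting all the rings, we see that $X$ contains an unlinking set of $D$. So $X$ contains at least $l$ of $C_1,\dots,C_k$, and in particular some $C_i$ with $i\geq l$. It follows that $X$ contains at most one of the four crossings on $J_i$. If it contains one, then after the changes $J_i$ has linking number $\pm1$ with another component. If it contains none, then deleting all the rings except $J_i$ leaves a link that is nontrivial by Lemma \ref{ring}. Both contradict $(*)$. Hence $u(D')=l+2$.
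\end{proof}

\section{Proof of Theorem \ref{one}}

We replace the rings by their Whitehead doubles. Given a ring $J$, take a concentric circle $J^-$ of slightly smaller radius in the plane $z=0$. Join $J^-$ to $J$ by a short radial band with one full twist, placed away from the two strands. The band sum $W$ has two self-crossings, which form a clasp. It is a Whitehead double of $J$, lying in a thin solid torus $N$ with core $J$. Every meridian disk of $N$ meets $W$, since $W$ and a meridian of $N$ form the Whitehead link, which is not split \cite{Rolfsen}.

\begin{proof}[Proof of Theorem \ref{one}]
Keep the notation of the proof of Proposition \ref{two}. Let $D''$ be obtained from $D'$ by replacing each $J_i$ with its double $W_i$, the clasp being placed away from $b_i$. Retracting the flat disks bounded by the $J_i^-$, together with the twisted bands, gives back $D'$. So $D''$ is a diagram of $L$.

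In $D''$, change the crossings in $S$ and one crossing of the clasp of $W_l$. The short band of $W_l$ becomes untwisted. Then $W_l$ bounds a flat disk, namely the thin annulus between $J_l^-$ and $J_l$ with the short band removed. This disk is far from the change at $C_l$, so it can be retracted together with $b_l$. The other doubles and bands retract as before, leaving $D$ with $S$ changed. Hence $u(D'')\leq l+1$.

Suppose that $D''$ has an unlinking set $X$ with $|X|\leq l$. Cutting blocks as before, we obtain $(*)$ with the doubles in place of the rings. So $X$ contains an unlinking set of $D$. Thus $X$ consists of exactly $l$ crossings of $D$, one of which is a $C_i$ with $i\geq l$. Let $M'$ be the link obtained from $D$ by changing $X$. Then the sublink $M'\cup W_i$ is trivial.

The thin solid torus $N$ around $J_i$ contains $W_i$ and misses $M'$. By (a), $\partial N$ has a compressing disk that misses $M'\cup W_i$. This cannot be a meridian disk of $N$, so it lies outside $N$ and is bounded by a longitude. Adding an annulus in $N$, we get a disk that is bounded by $J_i$ and misses $M'$. As $M'$ is trivial, so is $M'\cup J_i$. This contradicts Lemma \ref{ring}. Hence $u(D'')=l+1$.

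The last assertion follows by induction, starting from a diagram that realizes $u(L)$.
\end{proof}

\end{document}
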